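\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}

\begin{document}

\title{Uniqueness and global stability of traveling waves of a parabolic-elliptic chemotaxis system with logistic source up to the Turing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study front propagation in the chemotaxis system
$$
u_t=u_{xx}-\chi(uv_x)_x+u(1-u),\qquad 0=v_{xx}-v+u,\qquad x\in\R,
$$
whose equilibrium $(1,1)$ is linearly unstable exactly when $\chi>4$. For every $0<\chi\le4$ and every $c\ge2$, we prove that there is exactly one traveling wave with speed $c$ up to translation, that it connects $(1,1)$ and $(0,0)$, and that it attracts all front-like initial functions with the same tail, however large. We then prove that every nontrivial solution with compactly supported initial function converges uniformly to a pair of minimal waves, located at $\pm(2t-\frac32\ln t+x_\pm)$. The range of $\chi$ in the stability theorem is optimal: for $\chi>4$, every wave connecting $(1,1)$ and $(0,0)$ is unstable. Uniqueness and stability were previously known for $\chi<1$ and speeds above a threshold larger than $2$. The proofs rest on a Liouville type theorem, obtained from a weighted relative entropy.
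\end{abstract}

\section{Introduction}

The models of Keller and Segel \cite{KeSe} describe a population which moves toward a chemical that it produces. If the chemical diffuses fast and the population grows logistically, one obtains
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(1-u),& x\in\R,\\
0=v_{xx}-v+u,& x\in\R,
\end{cases}
\end{equation}
where $u$ and $v$ are the densities of the population and of the chemical, and $\chi>0$ is the chemotaxis sensitivity. Solutions in this paper are classical, nonnegative and bounded. Hence $v=K*u$ with $K(x)=\frac12e^{-|x|}$, and we refer to $u$ alone as the solution. A solution defined for all $t\in\R$ is called {\it entire}. Let $C^b_{\rm unif}(\R)$ be the space of bounded uniformly continuous functions. The following is known.

\medskip
\noindent (i) {\it For every $\chi>0$ and every nonnegative $u_0\in C^b_{\rm unif}(\R)$, \eqref{main} has a unique solution $u(x,t;u_0)$ in $C([0,\infty),C^b_{\rm unif}(\R))$ with initial function $u_0$, and it is bounded on $\R\times[0,\infty)$} (\cite[Theorem 1.1]{SaSh1}, \cite[Theorem 1.4]{HaShZh}).

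\smallskip
\noindent (ii) For $\chi<\frac12$, Salako and Shen \cite{SaSh2} constructed traveling waves connecting $(1,1)$ and $(0,0)$ for all speeds $c\ge c^*(\chi)$, where $c^*(\chi)>2$. They also estimated the spreading speeds. Salako, Shen and Xue \cite{SaShXu} extended the existence to all $c\ge2$, and proved that the spreading speed is $2$ for $\chi<1$; see also \cite{HaHe,NaPeRy}. For arbitrary $\chi>0$, Henderson and Rezek \cite{HeRe} found a wave with some speed $c\ge2$, whose limit at $-\infty$ is not identified.

\smallskip
\noindent (iii) For $\chi<1$ and $c>c^{**}(\chi)$, where $c^{**}(\chi)>2$, Shen \cite{She} recently proved that waves with a prescribed upper bound and decay rate are unique, and that they attract perturbations in a weighted $L^2$ space. (Remark 1.5 of \cite{She} also reports ongoing work of Z.-A. Wang on monotonicity and stability, which we have not seen.)
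\medskip

Much more is true for $\chi=0$, that is, for the Fisher-KPP equation. Its wave with speed $c\ge2$ is unique and attracts the front-like data with the same tail, and compactly supported data develop into minimal waves at the position $2t-\frac32\ln t+{\rm const}$ (see \cite{Bra,KPP,Uch}). The proofs use the comparison principle, which \eqref{main} does not have. For equations without it, Avery and Scheel \cite{AvSc} proved that the minimal front is selected by open classes of steep data, under spectral hypotheses on the front. See \cite{AvHoSc} for a spectral analysis in the case of chemorepulsion.

The uniqueness and stability of the waves of \eqref{main} were raised as a problem in \cite[Remark 1.1(iii)]{SaSh2}. There is a natural limit to what can be true. The perturbation $\cos kx$ of $u=1$ has the growth rate $-1-k^2+\chi k^2/(1+k^2)$, which is positive for some $k$ if and only if $\chi>4$. The objective of this paper is to prove all of the above Fisher-KPP properties for \eqref{main}, up to and including this Turing threshold.

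By a {\it traveling wave} with speed $c\in\R$ we mean a bounded function $U>0$ with $U(\infty)=0$ such that $U(x-ct)$ solves \eqref{main}. Nothing is assumed at $-\infty$. The wave {\it connects $(1,1)$ and $(0,0)$} if $U(-\infty)=1$. For $c\ge2$, we denote by $\mu\in(0,1]$ the smaller root of $\mu^2-c\mu+1=0$.

\medskip
\noindent{\bf Theorem A.} {\it Let $0<\chi\le4$. There is no traveling wave with speed $c<2$. For every $c\ge2$ there is exactly one traveling wave $U_c$ with speed $c$, up to translation. It connects $(1,1)$ and $(0,0)$, and after a translation, as $x\to\infty$,
$$
U_c(x)\sim e^{-\mu x}\quad(c>2),\qquad U_2(x)\sim xe^{-x}.
$$}

\noindent{\bf Theorem B.} {\it
\begin{itemize}
\item[(i)] Let $0<\chi\le4$ and $c\ge2$. If $0\le u_0\in C^b_{\rm unif}(\R)$, $\liminf_{x\to-\infty}u_0(x)>0$ and $\lim_{x\to\infty}u_0(x)/U_c(x)=1$, then
$$
\lim_{t\to\infty}\ \sup_{x\in\R}\Big|\frac{u(x,t;u_0)}{U_c(x-ct)}-1\Big|=0.
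$$
\item[(ii)] Let $\chi>4$, and let $U$ be any traveling wave connecting $(1,1)$ and $(0,0)$. There is $\eps_0>0$ such that for every $\delta\in(0,1)$ there is $u_0\in C^b_{\rm unif}(\R)$ with $|u_0/U-1|\le\delta$ on $\R$, $u_0=U$ on $[0,\infty)$, and
$$
\limsup_{t\to\infty}\ \limsup_{x\to-\infty}|u(x,t;u_0)-1|\ge\eps_0.
$$
\end{itemize}}

\begin{rk}
\begin{itemize}
\item[(i)] Theorems A and B include the minimal speed $c=2$, which is not covered in \cite{She} for any $\chi>0$. They also include the critical value $\chi=4$.
\item[(ii)] The waves need not be monotone. If $c^2<4\chi$, the characteristic equation \eqref{char} below has no real root, and $U_c$ oscillates about $1$ near $-\infty$. This is the case for the minimal wave when $\chi>1$.
\end{itemize}
\end{rk}

Our next theorem describes the spreading of localized populations. Let $X(t)=2t-\frac32\ln t$.

\medskip
\noindent{\bf Theorem C.} {\it Let $0<\chi\le4$ and $0\le u_0\in C^b_{\rm unif}(\R)$.
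\begin{itemize}
\item[(i)] If ${\rm supp}(u_0)$ is non-empty and compact, there are $x_+,x_-\in\R$ such that
$$
\lim_{t\to\infty}\ \sup_{\pm x\ge0}\big|u(x,t;u_0)-U_2(|x|-X(t)-x_\pm)\big|=0.
$$
\item[(ii)] If $u_0(x)=0$ for $x\gg1$ and $\liminf_{x\to-\infty}u_0(x)>0$, there is $x_+\in\R$ such that
$$
\lim_{t\to\infty}\ \sup_{x\in\R}\big|u(x,t;u_0)-U_2(x-X(t)-x_+)\big|=0.
$$
\end{itemize}}

The results for $\chi\le4$ are derived from the following Liouville type theorem.

\medskip
\noindent{\bf Theorem D.} {\it Let $0<\chi\le4$, and let $u$ be an entire solution of \eqref{main}.
\begin{itemize}
\item[(i)] If $c\ge2$ and $u(x+ct,t)/U_c(x)\to1$ as $x\to\infty$, uniformly in $t\in\R$, then $u(x,t)\equiv U_c(x-ct)$.
\item[(ii)] If $\inf u>0$, then $u\equiv1$.
\end{itemize}}

\begin{rk}
\begin{itemize}
\item[(i)] In the notation of \cite{SaSh2}, it follows that $c_-^*(\chi)=c_+^*(\chi)=c^*_{\min}(\chi)=2$ for $0<\chi\le4$.
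\item[(ii)] We prove that the threshold $4$ is optimal for stability. We make no claim about uniqueness, or about compactly supported data, when $\chi>4$. Higher dimensions are not treated.
\end{itemize}
\end{rk}

To prove Theorem D(i), we show that a weighted integral of the relative entropy $\eta=u-U-U\ln(u/U)$ decreases in time, for perturbations of any size. Two ingredients allow us to reach $\chi=4$. The first is a pair of integral identities which give explicit bounds on the wave, such as $U\le1.094$. The second is the two-point inequality \eqref{pair}. The entropy grows only linearly in $u$, but this inequality bounds its integral from below by a quadratic form which is positive at the Turing frequency $k=1$.

Several ideas are borrowed. For $U\equiv1$ on bounded domains, $\int\eta$ is the main part of a well-known Lyapunov functional; see He and Zheng \cite{HeZh}. Relative entropies weighted by solutions of an adjoint equation are developed in \cite{MiMiPe}, and weighted relative entropies have been applied to other fronts in \cite{AnHeRy,ChKaKwVa}. The route from a Liouville theorem to Theorem C, through the heat equation on a half line, follows \cite{HaNoRoRy,NoRoRy}. The observation that $v$ is small where $u$ is small comes from \cite{HaHe,SaShXu}.

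Section 2 contains the estimates on the waves, and Section 3 the entropy argument. Theorems A and D are completed in Section 4. Theorems B and C are proved in Sections 5 and 6.

\section{A priori estimates for traveling waves}

In this section we obtain explicit bounds for a class of traveling waves. In Sections 2--4 we also allow $\chi=0$. The letter $C$ denotes constants which may change from line to line.

For $u\ge0$ and $v=K*u$ we have
\begin{equation}\label{v}
v\pm v_x=\int_0^\infty e^{-y}u(x\pm y)\,dy,\qquad |v_x|\le v,\qquad 2uv_x=(v^2-v_x^2)_x.
\end{equation}
The first equation of \eqref{main} can be written as
\begin{equation}\label{nondiv}
u_t=u_{xx}-\chi v_xu_x+(1-\chi v+(\chi-1)u)u,
\end{equation}
which is a linear equation for $u$ with bounded coefficients. So the Harnack inequality and interior estimates apply. In particular, if $t_n\to\infty$, a subsequence of $u(\cdot+x_n,\cdot+t_n)$ converges locally uniformly to an entire solution.

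For a traveling wave $U$, put $V=K*U$ and $W=-V'$. All their derivatives are bounded, and
\begin{equation}\label{tw}
U=V+W',\qquad U'=W''-W,\qquad U''+(c+\chi W)U'+U(1-U+\chi W')=0.
\end{equation}
We call $U$ {\it admissible} if $U(-\infty)=1$ and $W\ge-0.04$ on $\R$.

\begin{tm}\label{bounds}
Let $0\le\chi\le4$, and let $U$ be an admissible wave. Then
\begin{itemize}
\item[(1)] $U\le1.094$, $|W'|\le0.046$ and $W\le0.137$;
\item[(2)] $\{U<0.816\}$ is a half line, on which $U'<0$;
\item[(3)] $U\ge0.816$ and $V\ge0.816$ on $\{W<0\}$;
\item[(4)] $W\ge-0.037$.
\end{itemize}
\end{tm}

We first prove two lemmas. The first one holds for all waves.

\begin{lem}\label{tail}
Let $\chi\ge0$, and let $U$ be a traveling wave with speed $c$. Then $c\ge2$, and as $x\to\infty$ we have $U'/U\to-\mu$ and, for some $A>0$,
$$
U\sim Ae^{-\mu x}\quad(c>2),\qquad U\sim Axe^{-x}\quad(c=2).
$$
\end{lem}

\begin{proof}
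The function $q=-U'/U$ is bounded by the Harnack inequality, and $q'=q^2-cq+1+o(1)$ as $x\to\infty$. The equation $q'=q^2-cq+1$ has bounded solutions on $\R$ only if $|c|\ge2$, and they lie between the roots of its right side. These roots cannot be negative, because $U(\infty)=0$. Hence $c\ge2$ and $\liminf_{x\to\infty}q\ge\mu$. It follows that $U,V,W=O(e^{-3\mu x/4})$.

Let $y=e^{\mu x}U$. By \eqref{tw},
$$
\big[y'+(c-2\mu+\chi W)y\big]'=e^{\mu x}U(U+\chi\mu W).
$$
We integrate from $-\infty$ and use \eqref{v}. As $x\to\infty$, this gives
$$
y'+(c-2\mu)y\to\int_\R e^{\mu x}\Big(U^2+\frac{\chi\mu^2}2(V^2-W^2)\Big)dx\in(0,\infty),
$$
and the lemma follows.
\end{proof}

Eliminating $U$ from \eqref{tw} gives
\begin{equation}\label{Weq}
W'''+(c+\chi W)W''+(\chi-1)W'^2+(\chi-2)VW'-\chi W^2-cW+V(1-V)=0.
\end{equation}
Let $\Phi(V)=\frac12(V-1)^2+\frac13(V-1)^3$. Multiplying \eqref{Weq} by $W$, we get
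\begin{equation}\label{id1}
\Big[\Phi(V)-\tfrac12W'^2+W\big(W''+(c+\chi W)W'+\tfrac{\chi-2}2VW\big)\Big]'=D,
\end{equation}
where
$$
D=\big(c+(\tfrac\chi2+1)W\big)W^2+\big(c+(\chi+1)W\big)W'^2.
$$
For an admissible wave with $\chi\le4$, $W$ and its derivatives vanish at $\pm\infty$, and so
\begin{equation}\label{D}
D\ge1.8(W^2+W'^2),\qquad\int_\R D=\Phi(0)=\tfrac16.
\end{equation}

\begin{lem}\label{energy}
Under the assumptions of Theorem \ref{bounds}, $\int_\R(W'^2+W''^2)\le0.0042$ and $W\le0.137$.
\end{lem}

\begin{proof}
Multiply \eqref{Weq} by $W''$ and integrate. Since $\int V(1-V)W''=-\int W^3$, we get
\begin{equation}\label{id2}
\int_\R\Big[(c+\chi W)W''^2+\big(c+(\tfrac{5\chi}2-1)W\big)W'^2\Big]=\int_\R W^3.
\end{equation}
Let $m=\int W_+^2$, $T=\int W_+^3$ and $n=\int_{\{W>0\}}W'^2$. By \eqref{D},
$$
2m+2n+(1+\tfrac\chi2)T\le\tfrac16.
$$
Since $\sup W_+^4\le mn$, this gives $W\le0.21$.

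If $\chi\le2$, both coefficients in \eqref{id2} are at least $1.79$, and we put $(a,b)=(1.79,1)$. If $\chi>2$, they are at least $1.64$ on $\R$ and at least $2$ on $\{W>0\}$, and we put $(a,b)=(2,2)$. In both cases
$$
an\le T,\qquad m+n\le M:=\tfrac1{12}-\tfrac b2T.
$$
The sharp inequality of Sz.-Nagy \cite{Nag}, whose extremal function is ${\rm sech}^2x$, states that
$$
\Big(\int|h|^3\Big)^4\le0.288\Big(\int h^2\Big)^5\int h'^2\qquad\text{for }h\in H^1(\R).
$$
Thus $T^4\le0.288\,m^5n$. With $m\le\frac1{12}$ this gives $T<0.009$, and so $T/a<M/6$. The function $s\mapsto(M-s)^5s$ increases on $[0,M/6]$. Therefore
$$
aT^3\le0.288\Big(\frac1{12}-\frac{bT}2-\frac Ta\Big)^5.
$$
In the first case this fails at $T=0.0075$, where the left side exceeds $7.5\cdot10^{-7}$ and the right side is below $7.1\cdot10^{-7}$. In the second case it fails at $T=0.0068$, the corresponding numbers being $6.2\cdot10^{-7}$ and $6.1\cdot10^{-7}$. By monotonicity, $T$ is smaller than these values. Now \eqref{id2} gives
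$$
\int_\R(W'^2+W''^2)\le\max\Big\{\frac{0.0075}{1.79},\frac{0.0068}{1.64}\Big\}<0.0042.
$$
Finally, $\sup W_+^4\le mn\le0.0042/12<0.137^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
(1) By Lemma \ref{energy}, $W\le0.137$ and $W'^2\le0.0021<0.046^2$. Let $h=U-1$. By \eqref{tw},
$$
h-ch'-h''=\chi W'+(\chi hW'-h^2)+\chi W(W''-W)\le\chi W'+4(W'^2+W''^2).
$$
Adding $\frac12h''=\frac12(W'''-W')$, we get
$$
h-ch'-\tfrac12h''\le(\chi-\tfrac12)W'+\tfrac12W'''+4(W'^2+W''^2).
$$
The Green function of the operator on the left is positive, with maximum $(c^2+2)^{-1/2}\le6^{-1/2}$. We convolve with it, and estimate the linear terms by the Cauchy-Schwarz inequality in Fourier variables. This yields
$$
h\le\sqrt{0.0042\,J(\chi)}+\frac{4\cdot0.0042}{\sqrt6},\qquad
J(\chi)=\frac1{2\pi}\int_\R\frac{(2\chi-1-\xi^2)^2\,d\xi}{(1+\xi^2)(\xi^4+20\xi^2+4)}.
$$
The function $J$ is convex. By partial fractions, $J(0)=\frac3{8\sqrt6}$ and $J(4)=\frac{383}{40\sqrt6}-\frac{32}{15}$, and both are less than $\frac{16}9$. Hence $h\le0.0865+0.0069<0.094$.

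(2) If $U'=0\le U''$ at a point, then $U\ge1+\chi W'\ge0.816$ there, by \eqref{tw}. If $U(x)<0.816$ and $U'(x)\ge0$, the minimum of $U$ on $(-\infty,x]$ is attained at such a point, which is impossible.

(3) Let $(a,b)$ be a component of $\{W<0\}$. Since $V$ increases there and $V(\infty)=0$, we have $b<\infty$. At a minimum point $x_0$ of $W$ in $(a,b)$, we have $U=V$ and $U'=W''-W>0$. So $V(x_0)\ge0.816$ by (2). As $W'(b)\ge0$, we get $U(b)\ge V(b)>0.816$, and then $U\ge0.816$ on $(-\infty,b]$ by (2). If $a>-\infty$, then $W'(a)\le0$ and $V(a)\ge U(a)\ge0.816$. If $a=-\infty$, then $V(a)=1$. In both cases $V\ge0.816$ on $(a,b)$.

(4) With the same notation, \eqref{D} gives $3.6\,W(x_0)^2\le\int_a^bD$. If $V(b)\le1$, then $\Phi(V(b))\le\Phi(V(a))$, and \eqref{id1} gives $\int_a^bD\le\frac12W'(a)^2\le0.00105$. If $V(b)>1$, then \eqref{id1} gives $\int_{-\infty}^bD\le\Phi(V(b))\le\Phi(1.094)<0.0047$. In both cases $|W(x_0)|<0.037$.
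\end{proof}

\section{Relative entropy and Liouville type theorems}

In this section we prove Theorem D(ii), and Theorem D(i) for admissible waves. Throughout, $0\le\chi\le4$. Given a wave $U$ with speed $c$, we work in the frame moving with speed $c$, and put
$$
\cL h=h_{xx}+ch_x+\chi(Wh)_x+(1-U)h,\qquad f=u-U,\qquad\phi=K*f.
$$
Then $\cL U=0$, and \eqref{main} becomes
\begin{equation}\label{feq}
f_t=\cL f-\chi(u\phi_x)_x-uf.
\end{equation}
Its linearization at $f=0$ is
\begin{equation}\label{lin}
f_t=\cL f-\chi(U\phi_x)_x-Uf.
\end{equation}

\begin{tm}\label{liouville}
Let $U$ be admissible. Let $f$ be a bounded entire solution, either of \eqref{feq} with $u\ge0$, or of \eqref{lin}. If $f/U\to0$ as $x\to\infty$, uniformly in $t$, then $f\equiv0$.
\end{tm}

To prove Theorem \ref{liouville}, we need three lemmas. Let $H(w)=w-1-\ln w$. For a solution of \eqref{feq} with $u>0$, put $\ell=\ln(u/U)$ and $\eta=UH(u/U)$. For a solution of \eqref{lin}, put $\ell=f/U$ and $\eta=f^2/(2U)$.

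\begin{lem}\label{entropy}
In both cases,
\begin{equation}\label{eta}
\eta_t=\cL\eta-U\big(\ell_x-\tfrac\chi2\phi_x\big)^2+\tfrac{\chi^2}4U\phi_x^2-\chi(f\phi_x)_x-f^2,
\end{equation}
and at each time
\begin{equation}\label{pair}
U(x+\pi)\eta(x)+U(x)\eta(x+\pi)\ge-f(x)f(x+\pi)\qquad\forall\,x\in\R.
\end{equation}
\end{lem}

\begin{proof}
Let $w=u/U$. Since $\cL U=0$, we have $\cL(UH(w))=H'(w)\cL f+UH''(w)w_x^2$. Hence
$$
\eta_t=\cL\eta-U\ell_x^2-(1-1/w)\big(\chi(u\phi_x)_x+uf\big).
$$
Now $(1-1/w)u=f$ and $(1-1/w)(u\phi_x)_x=(f\phi_x)_x-U\ell_x\phi_x$, which gives \eqref{eta}. Inequality \eqref{pair} follows from
$$
H(w_1)+H(w_2)=H(w_1w_2)-(w_1-1)(w_2-1)\ge-(w_1-1)(w_2-1).
$$
For \eqref{lin}, the computation is the same with $\ell^2/2$ in place of $H(w)$, and \eqref{pair} reads $\frac12(\ell_1^2+\ell_2^2)\ge-\ell_1\ell_2$.
\end{proof}

When \eqref{eta} is integrated against a weight $\psi>0$, the last three terms give $-Q_\psi(f)$, where
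$$
Q_\psi(f)=\int_\R\Big(\psi f^2-\chi\psi'f\phi_x-\tfrac{\chi^2}4\psi U\phi_x^2\Big).
$$
Put $R=\phi+\phi_{xx}=2\phi-f$. Since $f^2-R^2=-4\phi\phi_{xx}$, integration by parts gives
\begin{equation}\label{Q}
Q_\psi(f)=\int_\R\psi\Big(\tfrac\chi4R^2+(1-\tfrac\chi4)f^2\Big)+\chi\int_\R\Big(\psi(1-\tfrac\chi4U)-\tfrac12\psi''\Big)\phi_x^2.
\end{equation}
We use \eqref{Q} for weights with $|\psi'|\le\psi$ and $|\psi''|\le C\psi$. For these, convolution with $K$ or $K'$ is bounded on $L^2(\psi\,dx)$. With $p=\psi'/\psi$, the adjoint of $\cL$ satisfies
\begin{equation}\label{kappa}
\cL^*\psi=-\kappa\psi,\qquad\kappa=(c-2)p+U-(1-p)^2-p'+\chi pW.
\end{equation}
The next lemma is the main step.

\begin{lem}\label{coercive}
Let $U$ be admissible. There are $\delta>0$ and a Lipschitz function $p$ with $0.4\le p\le1$ such that, for $\psi=\exp\int_0^xp$, the following hold.
\begin{itemize}
\item[(i)] $\kappa>0$ and $|2p-c-\chi W|\le C\kappa$.
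\item[(ii)] If $f\in L^2(\psi\,dx)$ and $\eta\ge0$ are any functions satisfying \eqref{pair}, then
$$
Q_\psi(f)+(1-\delta)\int_\R\kappa\psi\eta\ge\delta\int_\R\psi f^2.
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $0<\beta\le1$ and $y=\xi^2+\beta^2/4$. By Plancherel's theorem, the integrals of $f^2$, $R^2$ and $\phi_x^2$ against $e^{\beta x}$ are quadratic forms in $e^{\beta x/2}\phi$, with the respective symbols
\begin{equation}\label{symbols}
(1+y)^2-\beta^2,\qquad(1-y)^2+\beta^2,\qquad y.
\end{equation}

Suppose first that $\chi\le3$, and take $p=1$. Then $\kappa=c-2+U+\chi W$, and (i) follows from Theorem \ref{bounds}(3),(4). By \eqref{Q} and $U\le1.1$, $Q_\psi$ is bounded below by the form with symbol
$$
y^2+\Big(2-\frac\chi2-\frac{1.1\chi^2}4\Big)y+\frac\chi2,\qquad y\ge\frac14.
$$
This is concave in $\chi$ and positive for $\chi=0$ and $\chi=3$. Hence (ii) holds.

Suppose now that $3<\chi\le4$. Translate $U$ so that $V(0)=0.8$. By Theorem \ref{bounds}(3), $V\ge0.8$ for $x\le0$, while $V\le0.8$ and $W\ge0$ for $x\ge0$. Take
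$$
p=0.4\quad(x\le0),\qquad p=1-\tfrac34V\quad(x\ge0),\qquad\psi_0=e^{0.4x}.
$$
Then $\psi=\psi_0$ for $x\le0$. For $x\ge0$, the function $s=0.8-V$ satisfies $0\le s'\le0.137$, and so
\begin{equation}\label{ratio}
\psi/\psi_0=\exp\Big(\tfrac34\int_0^xs\Big)\ge e^{2.7s^2}.
\end{equation}

\noindent{\bf Step 1.} In this step, we prove (i), and we prove that for some $\delta>0$,
\begin{equation}\label{gain}
(1-\delta)\kappa\psi\ge\rho\psi_0,\qquad\text{where}\quad\rho(x)=\tfrac17\big(e^{\pi/5}U(x+\pi)+e^{-\pi/5}U(x-\pi)\big).
\end{equation}
Note that $\rho\le0.377$. Let $\kappa_0=\kappa-(c-2)p$.

For $x<0$ we have $\kappa_0=U-0.36+0.4\chi W$. Where $W\ge0$, we use $U\ge0.8-0.046$. Where $W<0$, we use $U\ge0.816$ and $W\ge-0.04$. In both cases $\kappa_0\ge0.392$.

For $x>0$ we have $\kappa_0\ge U-\frac9{16}V^2+(3p-\frac34)W$. If $V\ge0.5$, then $s\le0.3$ and $\kappa_0\ge0.394-0.1s-\frac9{16}s^2$. By \eqref{ratio},
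$$
\kappa_0\psi/\psi_0\ge\big(0.394-0.1s-\tfrac9{16}s^2\big)(1+2.7s^2)\ge0.394-0.1s+0.28s^2>0.385.
$$

Finally let $V(x)\le0.5$. Then $3p-\frac34\ge1$ and $U$ decreases on $[x,\infty)$, so $V-W\le U$ by \eqref{v}. Hence $\kappa_0\ge V-\frac9{16}V^2$. We also have $U\le2V$ on $\R$. Indeed, where $U<0.816$, Theorem \ref{bounds}(2) and \eqref{v} give $U\le V+W\le2V$, and elsewhere $V\ge0.77$. Therefore $U(x+\pi)\le2V(x)$ and $U(x-\pi)\le\min\{1.094,\,2e^\pi V(x)\}$. It follows that
$$
\frac{\kappa_0\psi}{V\psi_0}\ge\Lambda_1(V):=\big(1-\tfrac9{16}V\big)e^{2.7(0.8-V)^2},\qquad
\frac\rho V\le\Lambda_2(V):=0.536+\min\Big\{3.53,\frac{0.0835}V\Big\}.
$$
Both functions are nonincreasing on $(0,0.5]$, and
$$
\Lambda_1(0.06)>4.2>\Lambda_2(0+),\qquad\Lambda_1(0.25)>1.94>\Lambda_2(0.06),\qquad\Lambda_1(0.5)>0.91>\Lambda_2(0.25).
$$
This proves \eqref{gain}. In all three ranges we have found $\kappa_0\ge V/3$. Since $|2p-c-\chi W|\le c-2+6V$, (i) holds.

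\smallskip
\noindent{\bf Step 2.} In this step, we reduce (ii) to an inequality with constant coefficients.

By \eqref{Q}, $Q_\psi(f)\ge\frac\chi4\int\psi(R^2-\omega\phi_x^2)$, where $\omega=2(p'+p^2)+4(U-1)$. For $x<0$ we have $\omega\le0.696$. For $x>0$,
$$
\omega=-2+V+\tfrac98V^2+\tfrac32W+4W'\le-0.09.
$$
Let $F=e^{0.2x}f$. We multiply \eqref{pair} by $\frac17\psi_0(x+\frac\pi2)$, integrate, and use \eqref{gain}. This gives
$$
(1-\delta)\int\kappa\psi\eta\ge\int\rho\psi_0\eta\ge-\frac17\int F(x)F(x+\pi)\,dx.
$$
Since $\kappa\eta\ge0$ and $\chi\le4$, we obtain
\begin{equation}\label{reduce}
\frac4\chi\Big(Q_\psi(f)+(1-\delta)\int\kappa\psi\eta\Big)\ge\mathcal B+\int(\psi-\psi_0)R^2+0.004\int\psi\phi_x^2,
\end{equation}
where $\mathcal B=\int\psi_0(R^2-0.7\phi_x^2)-\frac17\int F(x)F(x+\pi)\,dx$. By \eqref{symbols}, the symbol of $\mathcal B$ is
$$
B(\xi)=(1-y)^2+0.16-0.7y-\tfrac17\big((1+y)^2-0.16\big)\cos\pi\xi,\qquad y=\xi^2+0.04.
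$$

\noindent{\bf Step 3.} In this step, we prove that $B$ is positive, and conclude.

We claim that
\begin{equation}\label{cos}
(1.04+\xi^2)\,|\cos(\pi\xi/2)|\le1.9\,|\xi^2-1|.
\end{equation}
This is clear for $z=\xi^2\ge3.3$. For $z\le3.3$, we use $\cos(\pi\xi/2)=\prod_{j\ge0}(1-z/(2j+1)^2)$ and $\sum_{j\ge2}(2j+1)^{-2}>0.1225$. They show that the left side is at most $|z-1|k(z)$, where
$$
k(z)=(1.04+z)(1-z/9)e^{-0.1225z}.
$$
The function $\ln k$ is concave, $k(2.5)<1.883$ and $0<(\ln k)'(2.5)<0.007$. Hence $k<1.9$ on $[0,3.3]$, which proves \eqref{cos}.

Writing $\cos\pi\xi=2\cos^2(\pi\xi/2)-1$, we deduce that
\begin{align*}
7B&\ge7(1-y)^2+1.12-4.9y+(1+y)^2-0.16-7.22(y-1.04)^2\\
&=0.78y^2-1.8824y+1.150848.
\end{align*}
The discriminant of this polynomial is negative. So $\mathcal B\ge C^{-1}\int\psi_0R^2$, and the right side of \eqref{reduce} is at least $C^{-1}\int\psi(R^2+\phi_x^2)$. Finally, $0.4\int\psi\phi^2\le\int\psi'\phi^2=-2\int\psi\phi\phi_x$ gives $\int\psi\phi^2\le25\int\psi\phi_x^2$. Since $f=2\phi-R$, (ii) follows after decreasing $\delta$.
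\end{proof}

The last lemma controls the leading edge. Put $S=f_t-f_{xx}-cf_x-f$.

\begin{lem}\label{barrier}
Let $\nu>\mu$, with $\nu\le1$ if $c>2$. Suppose that $|f|\le CU$ and $|S|\le Ce^{-\nu x}$ for $x\ge0$ and $t\in I$.
\begin{itemize}
\item[(i)] If $I=[t_0,\infty)$ and $f(x,t_0)/U(x)\to0$ as $x\to\infty$, then $f/U\to0$ as $x\to\infty$, uniformly in $t\in I$.
\item[(ii)] If $I=\R$ and $f/U\to0$ as $x\to\infty$ uniformly in $t$, then $|f|\le Ce^{-\min\{\nu,1\}x}$ for $x\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eps>0$. If $c>2$, then $\sigma=c\nu-\nu^2-1>0$. By Lemma \ref{tail} and the maximum principle on $\{x>0,\ t>t_0\}$,
$$
|f|\le\begin{cases}
\eps e^{-\mu x}+\big(C+C_\eps e^{-\sigma(t-t_0)}\big)e^{-\nu x},&c>2,\\[1mm]
\Big(\eps x+C(2-e^{-(\nu-1)x})+C_\eps\,{\rm erf}\big(\frac x{2\sqrt{t-t_0}}\big)\Big)e^{-x},&c=2.
\end{cases}
$$
Here $C$ accounts for $S$ and the boundary values and is independent of $\eps$, while $C_\eps$ accounts for the initial values. This gives (i). In case (ii), both constants are independent of $t_0$, and we let $t_0\to-\infty$ and then $\eps\to0$.
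\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
{\bf Step 1.} In this step, we prove that, uniformly in $t$,
\begin{equation}\label{decay}
|f|\le Ce^{-x}\quad(x\ge0),\qquad\psi\eta\le\frac C{1+|x|}\quad(x\in\R).
\end{equation}
We have $S=\chi(Wf)_x-\chi(u\phi_x)_x-(u+U)f$, with $u$ replaced by $U$ in the linear case. The functions $u,u_x,U,U',W,W'$ are $O(e^{-3\mu x/4})$. If $f=O(e^{-\nu x})$ with $0<\nu<1$, then the same holds for $\phi,\phi_x,\phi_{xx}$ and, by interior estimates, for $f_x$. Thus $S=O(e^{-(\nu+3\mu/4)x})$. Starting from $\nu=3\mu/4$, finitely many applications of Lemma \ref{barrier}(ii) give the first bound.

Choose $l\ge1$ such that $|f|\le U/2$ for $x\ge l$. There $\psi\eta\le Ce^xf^2/U\le C/x$. For $x\le l$, in the nonlinear case, we iterate the Harnack inequality $u(x,t)\ge C^{-1}u(x+1,t-1)$ and get $u\ge C^{-1}e^{-C|x|}$. So in both cases $\eta\le C(1+|x|)$ for $x\le l$. Since $\psi\le e^{0.4x}$ for $x\le0$, \eqref{decay} follows.

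\smallskip
\noindent{\bf Step 2.} In this step, we integrate \eqref{eta}. The bound \eqref{decay} does not make $\psi\eta$ integrable, so we add a slowly varying factor. Fix $t_*\in\R$, and put
$$
\tau=t_*-t,\qquad\zeta=\frac{\tau^{4/5}}{10\tau+x^2},\qquad\eps=(10\tau)^{-1/2}.
$$
A direct computation gives
$$
|\zeta_x|\le\eps\zeta,\qquad\zeta_t+\zeta_{xx}=-\frac{4x^4}{5\tau(10\tau+x^2)^2}\,\zeta\le0.
$$
By \eqref{kappa} and Lemma \ref{coercive}(i),
$$
(\partial_t+\cL^*)(\psi\zeta)=\psi\big(-\kappa\zeta+\zeta_t+\zeta_{xx}+(2p-c-\chi W)\zeta_x\big)\le-(1-C\eps)\kappa\psi\zeta.
$$
Let $\cH(t)=\int\psi\zeta\eta$. We drop the square in \eqref{eta} and test with $\psi\zeta$. This is justified by a cutoff, since $\psi\zeta\eta$, $\psi f^2$ and $\psi\phi_x^2$ are integrable by \eqref{decay}. We get, in the sense of distributions,
\begin{equation}\label{H}
\cH'\le-(1-C\eps)\int\kappa\psi\zeta\eta-Q_{\psi\zeta}(f).
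\end{equation}
The functions $\tilde f=\zeta^{1/2}f$ and $\tilde\eta=e^{\pi\eps}\zeta\eta$ satisfy \eqref{pair}. For small $\eps$, Young's inequality with the kernel $e^{-|x|/2}(e^{\eps|x|/2}-1)$ gives
$$
\|\zeta^{1/2}K'*f-K'*\tilde f\|_{L^2(\psi dx)}\le C\eps\|\tilde f\|_{L^2(\psi dx)}.
$$
Hence $Q_{\psi\zeta}(f)\ge Q_\psi(\tilde f)-C\eps\int\psi\tilde f^2$. By \eqref{H} and Lemma \ref{coercive}(ii), $\cH'\le0$ for $\tau\ge\tau_0$, where $\tau_0$ is independent of $t_*$.

On the other hand, \eqref{decay} gives $\cH\le C\tau^{-1/5}\ln\tau\to0$ as $t\to-\infty$. So $\eta=0$ for $t\le t_*-\tau_0$. Since $t_*$ is arbitrary, $f\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem D(ii)]
Formulas \eqref{eta} and \eqref{Q} also hold for $U\equiv1$, $W\equiv0$ and $c=0$. Now $\eta=H(u)$ satisfies $C^{-1}f^2\le\eta\le Cf^2$. Let $g=\ell-\frac\chi2\phi$. We claim that, on every interval $I$ of length $2\pi$,
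\begin{equation}\label{local}
\Big(\int_If^2\Big)^2\le Cd^2,\qquad\text{where}\quad d^2=\int_I\Big(g_x^2+\tfrac\chi4R^2+(1-\tfrac\chi4)f^2\Big).
\end{equation}
As $f$ is bounded, this is clear if $\chi<4$ or $d\ge1$. Let $\chi=4$ and $d<1$. From $\phi_{xx}+\phi=R$ and $f=2\phi-R$, we get $f=\alpha\cos(x-\theta)+O(d)$ in $L^2(I)$, for some $\alpha$ and $\theta$. Also $\eta=f-\ell=-R-g$, so $\eta$ is within $O(d)$ of a constant in $L^2(I)$.

The mean of $\eta$ over $I$ is at least $C^{-1}\alpha^2-Cd^2$. Its mean over $\{x\in I:|\cos(x-\theta)|\le\sigma\}$ is at most $C\sigma^2\alpha^2+C_\sigma d^2$. The two means differ by at most $C_\sigma d$. Fixing $\sigma$ small, we get $\alpha^2\le Cd$, which proves \eqref{local}.

Take $\psi={\rm sech}(\eps x)$ with $0<\eps<1$, and $\cH=\int\psi\eta$. Note that $|\psi''|\le\eps^2\psi$ and $\int\psi=\pi/\eps$. We sum \eqref{local} with the weight $\psi$ over a partition of $\R$, and use the Cauchy-Schwarz inequality. Then \eqref{eta} and \eqref{Q} give
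$$
\cH'\le C\eps^2\cH-C^{-1}\eps\cH^2.
$$
Since $\cH$ is bounded on $\R$, it follows that $\cH\le C^2\eps$. Letting $\eps\to0$ gives $u\equiv1$.
\end{proof}

\section{Traveling wave solutions}

In this section we construct admissible waves by continuation in $\chi$, and then prove Theorem A.

\begin{tm}\label{exist}
For every $0\le\chi\le4$ and $c\ge2$, there is an admissible wave with speed $c$.
\end{tm}

\begin{proof}
Let $\Sigma$ be the set of $(\chi,c)\in[0,4]\times[2,\infty)$ for which there is an admissible wave. The Fisher-KPP waves are decreasing, so $(0,c)\in\Sigma$.

\smallskip
\noindent{\bf Step 1.} In this step, we prove that $\Sigma$ is closed.

Take admissible waves with convergent parameters, normalized by $V(0)=0.8$. By Theorem \ref{bounds}, a subsequence converges locally, with all derivatives, to a bounded solution $U\ge0$ of \eqref{tw}. The limit satisfies $W\ge-0.04$, $V\ge0.8$ on $(-\infty,0]$ and $V\le0.8$ on $[0,\infty)$. In particular $U\not\equiv0$, so $U>0$. By \eqref{D}, $W\in L^2(\R)$, so $W$ and its derivatives vanish at $\pm\infty$. Then \eqref{Weq} gives $V(1-V)\to0$. Thus $U(-\infty)=1$ and $U(\infty)=0$.

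\smallskip
\noindent{\bf Step 2.} In this step, we prove that $\{\chi:(\chi,c)\in\Sigma\}$ is open in $[0,4]$ for each $c>2$.

With $q=-U'/U$, \eqref{tw} is the system
\begin{equation}\label{ode}
\begin{cases}
U'=-qU,\qquad q'=q^2-(c+\chi W)q+1-U+\chi(U-V),\\
V'=-W,\qquad\ W'=U-V.
\end{cases}
\end{equation}
By Lemma \ref{tail}, an admissible wave gives an orbit $(U,q,V,W)$ from $E_-=(1,0,1,0)$ to $E_+=(0,\mu,0,0)$. The eigenvalues at $E_+$ are $-\mu$, $2\mu-c$, $-1$ and $1$, so its stable manifold has dimension $3$. The eigenvalues at $E_-$ are the roots of
\begin{equation}\label{char}
(s-1/s)^2+c(s-1/s)+\chi=0.
\end{equation}
For no $\chi$ is there a root on the imaginary axis. Counting at $\chi=0$, we see that the unstable manifold of $E_-$ has dimension $2$.

We claim that the two manifolds meet transversally along the orbit. Otherwise the variational system has a two-dimensional space of solutions $(f,\hat q,\phi,-\phi')$ which decay exponentially at both ends. Each such $f$ is a stationary solution of \eqref{lin}. Since $(f/U)'=-\hat q$, the quotient $f/U$ has a finite limit at $\infty$, and this limit is zero for some nonzero solution. By Theorem \ref{liouville}, $f\equiv0$. Then $\hat q\equiv0$ and $\phi\equiv0$, a contradiction.

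Therefore, for nearby $\chi$, \eqref{ode} has an orbit from $E_-$ to $E_+$ which is uniformly close to the given one. It has $U>0$, since $\{U=0\}$ is invariant. It has $W\ge-0.04$, by Theorem \ref{bounds}(4) for the given orbit. So it is admissible.

\smallskip
By Steps 1 and 2, $\Sigma$ contains $[0,4]\times(2,\infty)$. By Step 1, it also contains $[0,4]\times\{2\}$.
\end{proof}

\begin{proof}[Proof of Theorems A and D(i)]
Lemma \ref{tail} excludes $c<2$. For $c\ge2$, let $U_c$ be the wave of Theorem \ref{exist}, translated so that $A=1$ in Lemma \ref{tail}. Theorem D(i) then follows from Theorem \ref{liouville}. If $\tilde U$ is any wave with speed $c$, then by Lemma \ref{tail} a translate of it satisfies $\tilde U/U_c\to1$ at $\infty$. By Theorem D(i), this translate equals $U_c$.
\end{proof}

\section{Stability and instability of traveling waves}

In this section we prove Theorem B. We first prove two lemmas, which control a solution ahead of the front and behind it. The first rests on the fact that the second antiderivative of $u$ is a sub-solution of the linearized equation.

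\begin{lem}\label{upper}
Let $Y\in C^1([t_0,\infty))$ have bounded derivative. Let $u$ be a solution for $t\ge t_0$, written in the frame with origin $Y(t)$, such that $u(\cdot,t_0)$ decays exponentially at $\infty$. Put
$$
P(x,t)=\int_x^\infty(y-x)u(y,t)\,dy.
$$
Suppose that $\bar P>0$ satisfies $\bar P_t\ge\bar P_{xx}+Y'\bar P_x+\bar P$ and $P(x,t_0)\le A_0\bar P(x,t_0)$ for $x\ge1$. Suppose also that $\inf_t\bar P(1,t)>0$, and that $\bar P(l,t)\le\frac14\bar P(1,t)$ for some $l>1$ and all $t$. Then
$$
u(x,t)\le C\bar P(x,t+1)\qquad\forall\,x\ge1,\ t\ge t_0+1.
$$
\end{lem}

\begin{proof}
By \eqref{nondiv}, the exponential decay persists on bounded time intervals. By \eqref{main} and \eqref{v},
$$
P_t-P_{xx}-Y'P_x-P=-\frac\chi2(v^2-v_x^2)-\int_x^\infty(y-x)u^2\,dy\le0.
$$
Fix $T>t_0$, and let $A$ be the larger of $A_0$ and $\max_{[t_0,T]}P(1,\cdot)/\bar P(1,\cdot)$. By the maximum principle, $P\le A\bar P$ on $[1,\infty)\times[t_0,T]$.

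Since $P\ge0$ and $P_{xx}=u\le\|u\|_\infty$ on $\R$, we have $P_x^2\le2\|u\|_\infty P$. So $\sqrt P$ is uniformly Lipschitz in $x$, and
$$
\sqrt{P(1,t)}\le\sqrt{P(l,t)}+C\le\tfrac12\sqrt{A\bar P(1,t)}+C.
$$
Hence $\sqrt A\le\max\{\sqrt{A_0},\frac12\sqrt A+C\}$, and $A$ is bounded independently of $T$. Finally, the Harnack inequality gives $u(x,t)\le C\min_{[x+1,x+2]}u(\cdot,t+1)\le CP(x,t+1)$.
\end{proof}

\begin{lem}\label{wake}
Let $0<\chi\le4$, $u=u(\cdot,\cdot;u_0)$ and $t_1\ge1$. Let $Y_-<Y_+$ be Lipschitz functions on $[t_1,\infty)$, where $Y_-\equiv-\infty$ is allowed. Suppose that $u$ has a positive lower bound on the parabolic boundary of $\Omega=\{Y_-(t)<x<Y_+(t),\ t>t_1\}$. Then $u(x_n,t_n)\to1$ whenever $t_n$, $x_n-Y_-(t_n)$ and $Y_+(t_n)-x_n$ all tend to $\infty$.
\end{lem}

\begin{proof}
Suppose that $s_n\ge1$ and $u(y_n,s_n)\to0$. By compactness and the strong maximum principle, $u(\cdot+y_n,s_n)\to0$ locally uniformly, and so $v(y_n,s_n)\to0$. Hence, for small $\delta>0$, the zeroth order coefficient in \eqref{nondiv} is positive wherever $u\le\delta$ and $t\ge1$.

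Thus $(\delta-u)_+$ is a bounded sub-solution of $z_t=z_{xx}-\chi v_xz_x$ in $\Omega$. For small $\delta$ it vanishes on the parabolic boundary, so $u\ge\delta$ in $\Omega$. Every limit of $u(\cdot+x_n,\cdot+t_n)$ is then an entire solution bounded below by $\delta$. By Theorem D(ii), it equals $1$.
\end{proof}

Note that if $\liminf_{x\to-\infty}u_0>0$, then the same holds at every later time. This follows from the continuity at $t=0$ and the Harnack inequality.

\begin{proof}[Proof of Theorem B]
(i) We work in the frame moving with speed $c$, and put $U=U_c$ and $f=u-U$. Apply Lemma \ref{upper} with $\bar P=e^{-\mu x}$ if $c>2$, and with $\bar P=xe^{-x}$ if $c=2$. It gives $u\le CU$ for $t\ge1$. The same holds for $t\le1$, because $|U'|+|U''|\le CU$ and so $Ce^{Ct}U$ is a super-solution of the linear equation \eqref{nondiv}.

Interior estimates now give $|u_x|\le C(1+t^{-1/2})U$. Hence
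$$
|f_t-f_{xx}-cf_x-f|\le C(1+t^{-1/2})e^{-3\mu x/2}.
$$
By Duhamel's formula and the bound $U(x+y)\le e^{C|y|}U(x)$, we get $f(x,1)/U(x)\to0$ as $x\to\infty$. By Lemma \ref{barrier}(i),
\begin{equation}\label{edge}
\lim_{x\to\infty}\ \sup_{t\ge1}|u(x,t)/U(x)-1|=0.
\end{equation}
So every limit of $u(\cdot,\cdot+t_n)$ with $t_n\to\infty$ satisfies the hypothesis of Theorem D(i). Therefore $u(\cdot,t)\to U$ locally uniformly. By Lemma \ref{wake} with $Y_-=-\infty$ and $Y_+=ct$, we have $u(x,t)\to1$ as $x\to-\infty$ and $t\to\infty$ jointly. Together with \eqref{edge}, this proves (i).

\smallskip
(ii) Consider the time-one map of \eqref{main} near $u=1$, in the space of continuous $2\pi$-periodic functions. It is smooth, and its derivative has the eigenfunction $\cos x$ with eigenvalue $e^{\chi/2-2}>1$. A fixed point of a $C^2$ map whose derivative has spectral radius larger than $1$ is unstable \cite[Theorem 5.1.5]{Hen}. So there are $\eps_0>0$, periodic functions $p_n$ with $\delta\ge\|p_n\|_\infty\to0$, and times $t_n\to\infty$ such that
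$$
\|u(\cdot,t_n;1+p_n)-1\|_\infty\ge\eps_0.
$$
Take $1$-Lipschitz functions $0\le\theta_j\le1$ with disjoint supports in $(-\infty,0)$, such that $\theta_j=1$ on an interval of length $j$. Let $n(j)$ take every value infinitely often, and put
$$
u_0=U\Big(1+\sum_j\theta_jp_{n(j)}\Big).
$$
Each $1+p_n$ is a locally uniform limit of translates $u_0(\cdot+y_k)$ with $y_k\to-\infty$. By compactness and uniqueness, $u(\cdot+y_k,t_n;u_0)\to u(\cdot,t_n;1+p_n)$ locally uniformly. Hence $\limsup_{x\to-\infty}|u(x,t_n;u_0)-1|\ge\eps_0$ for every $n$.
\end{proof}

\section{Spatial spreading and convergence to the minimal wave}

In this section we prove Theorem C. We first determine the leading edge of the solution.

\begin{lem}\label{amplitude}
Let $0\le u_0\in C^b_{\rm unif}(\R)$, $u_0\not\equiv0$, and $u_0(x)=0$ for $x\gg1$. There are $\alpha,C>0$ such that, for all $x\ge1$, we have $u(x+X(t),t;u_0)\le Cxe^{-x}$ for $t\ge C$, and
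$$
\limsup_{t\to\infty}\big|e^xu(x+X(t),t;u_0)-\alpha x\big|\le C.
$$
\end{lem}

\begin{proof}
Since $X(t+t_0)-X(t)\to2t_0$, we may assume that the solution starts at a large time $t_0$. We write $u$ in the frame with origin $X(t)$.

\smallskip
\noindent{\bf Step 1.} In this step, we prove that for $x\ge0$ and $t\ge t_0+2$,
\begin{equation}\label{gauss}
u+|u_x|\le C(1+x)e^{-x-x^2/(16t)},\qquad v+|v_x|\le Ce^{-3x/4}.
\end{equation}
Let $b=\frac{3\ln t}{4t}$, so that $b'+b/t=\frac3{4t^2}$. Put
$$
E=\exp\Big(-t^{-1/8}-x+bx-\frac{x^2}{4t}\Big),\qquad g=x+\sqrt x,\qquad\bar P=gE.
$$
For $x\ge1$ and large $t$,
\begin{align*}
\frac{\bar P_t-\bar P_{xx}-X'\bar P_x-\bar P}E
&=\Big(\frac{t^{-9/8}}8+\frac{3b}{2t}-b^2\Big)g-g''+\frac{xg'-g}t+\Big(\frac3{2t}-2b\Big)g'\\
&\ge\frac1{16}\big(t^{-9/8}x+x^{-3/2}\big)-\frac{\sqrt x}{2t}-3b.
\end{align*}
This is nonnegative for large $t$, because $t^{-9/8}x+x^{-3/2}\ge t^{-9/10}\sqrt x$. So Lemma \ref{upper} applies, with $l=5$. Together with interior estimates, it gives \eqref{gauss}.

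\smallskip
\noindent{\bf Step 2.} Let $z=t^{-3/2}e^xu$ and $Z=(1-e^{-x})z$. In this step, we prove that $m(t)=\int_0^\infty xZ\,dx$ has a positive limit.

By \eqref{gauss},
\begin{equation}\label{Z}
Z_t=Z_{xx}-\frac3{2t}Z_x+S\quad(x>0),\qquad Z(0,t)=0,\qquad|S|\le Ct^{-3/2}e^{-x/2}.
\end{equation}
Moreover $\int_0^\infty Z\le Ct^{-1/2}$ and $Z\le Ct^{-1}$. Hence $m'=\frac3{2t}\int Z+\int xS=O(t^{-3/2})$, and $m$ has a limit $m_\infty$.

Choose $C_0$ such that $\chi|v_x|+u\le C_0e^{-x/2}$ for $x\ge0$. Let $h$ solve
$$
h''=C_0e^{-x/2}(h+h'),\qquad h(0)=0,\quad h'(0)=1.
$$
By Gronwall's inequality, $1\le h'\le C$. Testing the equation for $u$ with $t^{-3/2}e^xh$ gives
$$
\frac d{dt}\int_0^\infty hz=z(0,t)+\int_0^\infty\Big(h''+\frac3{2t}h'+\chi v_x(h+h')-uh\Big)z\ge0.
$$
Since $0<\int_0^\infty hz\le Cm+Ct^{-3/2}$, we get $m_\infty>0$.

\smallskip
\noindent{\bf Step 3.} In this step, we prove the lemma with $\alpha=m_\infty/(2\sqrt\pi)$.

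Let $G(\sigma,x,y)$ be the Dirichlet heat kernel of $(0,\infty)$. From its explicit formula,
$$
G\le Cxy\sigma^{-3/2},\quad|G_y|\le Cx\sigma^{-3/2},\quad\int_0^\infty|G_y|\,dy\le C\sqrt x\,\sigma^{-3/4},\quad\int_0^\infty G\,d\sigma=\min\{x,y\},
$$
and $\sigma^{3/2}G\to xy/(2\sqrt\pi)$ as $\sigma\to\infty$. Fix $x$ and $s\ge t_0+2$. By \eqref{Z},
$$
Z(x,t)=\int_0^\infty G(t-s,x,y)Z(y,s)\,dy+\int_s^t\!\!\int_0^\infty\Big(\frac3{2\tau}G_y\,Z(y,\tau)+G\,S(y,\tau)\Big)dy\,d\tau,
$$
where $G$ and $G_y$ in the double integral are evaluated at $(t-\tau,x,y)$.

The first term, multiplied by $t^{3/2}$, tends to $m(s)x/(2\sqrt\pi)$. The part $s\le\tau\le t/2$ of the double integral is at most $Cxs^{-1/2}t^{-3/2}$ in absolute value. The part $t/2\le\tau\le t$ is at most $C\sqrt x\,t^{-7/4}+Ct^{-3/2}$. Letting $t\to\infty$ and then $s\to\infty$, we get
$$
\limsup_{t\to\infty}|t^{3/2}Z(x,t)-\alpha x|\le C.
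$$
Since $t^{3/2}Z=e^xu-u$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\alpha$ be as in Lemma \ref{amplitude}, and let $x_+=\ln\alpha$. If $t_n\to\infty$, a subsequence of $u(x+X(t_n)+x_+,t+t_n;u_0)$ converges locally uniformly to an entire solution $u_\infty$. Since $X(t+t_n)-X(t_n)\to2t$, Lemma \ref{amplitude} gives
$$
|u_\infty(x+2t,t)-xe^{-x}|\le Ce^{-x}\qquad\forall\,x\ge1-x_+,\ t\in\R.
$$
By Theorem D(i), $u_\infty=U_2(x-2t)$. This limit does not depend on the sequence. With the upper bound in Lemma \ref{amplitude}, we conclude that
\begin{equation}\label{front}
u(x+X(t)+x_+,t;u_0)\to U_2(x)\quad\text{uniformly on }[-l,\infty),\text{ for every }l.
\end{equation}

Part (ii) follows from \eqref{front} and Lemma \ref{wake} with $Y_-=-\infty$ and $Y_+=X$. For (i), we apply \eqref{front} also to $u_0(-x)$, which defines $x_-$. Then $u$ has a positive lower bound on both curves $x=\pm X(t)$, $t\ge1$. Lemma \ref{wake} with $Y_\pm=\pm X$ completes the proof.
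\end{proof}

\end{document}
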